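\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\pB{{\mathcal B}}
\def\VB{{\mathcal {VB}}}
\def\WB{{\mathcal {WB}}}
\def\KB{{\mathcal {KB}}}
\def\Aut{{\rm Aut}}
\def\Alt{{\rm Alt}}
\def\gen#1{\langle #1\rangle}

\begin{document}

\title{Virtual braids and conjugating automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Artin's theorem embeds the braid group $\pB_n$ in the welded braid group $\WB_n$, which consists of the automorphisms of a free group that send every generator to a conjugate of a generator. Chterental extended the theorem to the virtual braid group $\VB_n$ by replacing the free group with a set of virtual curve diagrams. He also showed that the Bardakov--Manturov representation $\VB_n\to\WB_{n+1}$ has a kernel for $n=4$.

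We prove that Artin's theorem holds for virtual braids in its original form, provided each strand carries three generators: there is an explicit injective homomorphism $\VB_n\to\WB_{3n}$. We then prove that this rank is optimal. For $n\geq 9$, the group $\VB_n$ embeds in $\WB_m$ if and only if $m\geq 3n$.
\end{abstract}

\section{Introduction}

Virtual braids stand to Kauffman's virtual links \cite{Ka} as braids stand to classical links. They form a group $\VB_n$, generated by the classical crossings $\sigma_i$ and the virtual crossings $\tau_i$. The $\sigma_i$ generate the braid group $\pB_n$ and the $\tau_i$ generate the symmetric group $S_n$. This paper is about how to represent $\VB_n$ faithfully in the way that Artin represented $\pB_n$, and about the price of doing so.

\subsection{Review of the Artin representation and its extensions}

Fix a basis of the free group $F_m$ and call its elements \textbf{letters}. An automorphism is \textbf{conjugating} if it sends each letter to a conjugate of a letter. The conjugating automorphisms form the welded braid group $\WB_m$ \cite{FRR}. Artin \cite{A} proved that
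\[ \sigma_i:\quad x_i\mapsto x_ix_{i+1}x_i^{-1},\qquad x_{i+1}\mapsto x_i \]
defines an embedding $\pB_n\to\WB_n$. Letting $\tau_i$ exchange $x_i$ and $x_{i+1}$ extends it to a map $\VB_n\to\WB_n$, which has a kernel for $n\geq3$.

Bardakov \cite{B} and Manturov \cite{M} added a letter $q$ and defined $\psi:\VB_n\to\WB_{n+1}$ by letting $\tau_i$ send $x_i$ to $qx_{i+1}q^{-1}$ and $x_{i+1}$ to $q^{-1}x_iq$. Bardakov and Bellingeri \cite{BB} pointed out that if $\psi$ were faithful, virtual braid groups would be subgroups of welded braid groups. Chterental \cite{C} found an element of the kernel of $\psi$ for $n=4$. The same element is killed by several other known representations, although a representation on $F_n*\mathbb Z^n$ detects it \cite{BMN}.

The main theorem of \cite{C} recovers faithfulness by giving up the free group: $\VB_n$ acts faithfully on virtual curve diagrams, which remember more about a family of curves than the words they spell. This solves the word problem in cubic time \cite{C2}. Other solutions, based on Artin groups, are in \cite{GP,BCP}.

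\subsection{Motivating three letters for each strand}

In a suitable basis, $\psi$ lets a crossing of the positions $i$ and $j$ act as a half twist along a path labelled by a power of $q$. That label is inert, so it keeps no record of the crossings that have taken place. We replace it by a word $g_{ij}=a_ib_ja_i^{-1}$ in two new letters. The crossing fixes $g_{ij}$ but changes $a_i$ and $b_j$ separately. It therefore leaves a trace inside the labels $g_{ik}$ and $g_{kj}$, where later crossings can read it.

We will show that the resulting homomorphism
\[ \Theta:\VB_n\longrightarrow\WB_{3n} \]
is injective for every $n\geq2$ (Theorem \ref{inject}). Thus a virtual braid is determined by $3n$ conjugates of letters, and every virtual braid group is a subgroup of a welded braid group. The representation $\psi$ is a quotient of $\Theta$.

We will also show that for $n\geq9$ \emph{no} homomorphism $\VB_n\to\WB_m$ with $m<3n$ is injective (Theorem \ref{optimal}). So the kernel found in \cite{C} is not a defect of one formula, and $3n$ is exactly the rank needed for Artin's theorem for virtual braids.

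The proof of injectivity follows Artin and Chterental in recovering a braid from the image of an arc. It does not use the theorem of \cite{C}. It relies instead on the Artin group $\KB_n\leq\VB_n$, as do \cite{GP,BCP}. The lower bound is a study of local solutions of the braid relation, a subject begun by Wada \cite{W}. Ito \cite{I} classified the solutions with one letter per strand and no fixed letters. We need two letters per strand and any number of fixed letters.

Section \ref{arcs} treats the subgroups of $\KB_n$ that act on annuli. Section \ref{action} defines $\Theta$, and Section \ref{inj} proves that it is injective. Section \ref{kernels} finds a kernel in every representation of smaller rank. Automorphisms are composed as functions throughout.

\section{Compatible sets and arcs}\label{arcs}

\subsection{The group $\KB_n$}

Let $E$ be the set of ordered pairs $(i,j)$ of distinct elements of $\{1,\ldots,n\}$. We call them \textbf{edges}, with tail $i$ and head $j$. We have $\VB_n=\KB_n\rtimes S_n$, where $\KB_n$ is the Artin group with generators $\delta_e$, $e\in E$, and relations
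\[ \delta_{ij}\delta_{kl}=\delta_{kl}\delta_{ij},\qquad \delta_{ij}\delta_{jk}\delta_{ij}=\delta_{jk}\delta_{ij}\delta_{jk} \]
for distinct indices. Here $\sigma_i=\delta_{i,i+1}$ and $S_n$ permutes the indices. This is due to Rabenda, see \cite[Proposition 2.1 and Lemma 2.2]{BCP}.

For $X\subset E$, let $\KB(X)$ be the subgroup generated by the $\delta_e$ with $e\in X$. By a theorem of van der Lek it is presented by the relations above that involve only these generators (see \cite{BCP}). We will use the convexity theorem of Charney and Paris \cite{CP}: \emph{a geodesic word in the $\delta_e^{\pm1}$ that represents an element of $\KB(X)$ uses only edges of $X$.}

\begin{definition}
Two ordered pairs $(i,j)$ and $(k,l)$ \textbf{conflict} if $i=k$ or $j=l$, but not both. (We allow $k=l$ here.) A set $X\subset E$ is \textbf{compatible} if no two of its edges conflict. Equivalently, $X$ is a disjoint union of directed paths and directed cycles.
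\end{definition}

\subsection{Arcs in an annulus}

For compatible $X$, let $\Gamma_X$ be the graph with vertices $v_1,\ldots,v_n$, a loop $x_i$ at each $v_i$, and an edge $g_e$ from $v_i$ to $v_j$ for each $e=(i,j)\in X$. We write paths in $\Gamma_X$ as reduced words. Put
\[ \gamma_e=g_ex_jg_e^{-1}x_i^{-1}. \]

Suppose first that $X$ is one cycle. Take an annulus with one puncture for each vertex $i$ of $X$, and put $v_i$ on the inner boundary, below that puncture. Let $g_e$ be the boundary arc running to the right from $v_i$ to $v_j$, and let $x_i$ go clockwise around the puncture $i$. The generator $\delta_e$ acts as the half twist exchanging the two punctures above $g_e$:
\begin{equation}\label{half}
x_i\mapsto x_i\gamma_e,\qquad x_j\mapsto g_e^{-1}x_ig_e,
\end{equation}
with the other edges of $\Gamma_X$ fixed. This maps $\KB(X)$ to the mapping class group of the annulus, relative to its boundary.

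That map is injective. Indeed, setting all $g_e=1$ in \eqref{half} gives an action on the free group on the $x_i$. It is faithful by \cite[Proposition 2.3]{BCP} if the cycle has length at least three, and because $\VB_2\cong\WB_2$ if it has length two.

Let $\alpha_e$ be the arc that comes straight down from the outer boundary, just to the right of the puncture $i$, and ends at $v_i$. For $t\in\KB(X)$ define a loop $\beta_e(t)$ at $v_i$ by $t(\alpha_e)=\alpha_e\beta_e(t)$. Then
\begin{equation}\label{cocycle}
\beta_e(st)=\beta_e(s)\,s(\beta_e(t)),\qquad \beta_e(\delta_e)=\gamma_e,\qquad \beta_e(\delta_f)=1\quad(f\neq e).
\end{equation}

For a general compatible $X$, close each path to a cycle and use one annulus for each cycle. By \eqref{cocycle}, $\beta_e(t)$ is a loop in $\Gamma_X$, and it is unchanged if $X$ is enlarged. It has total exponent zero in the letters $x_k$, and it becomes trivial when these letters are deleted.

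\begin{lemma}\label{support}
Let $X$ be compatible, $e\in X$ and $t\in\KB(X)$. Let $Y$ be the set of edges $f$ such that $g_f$ occurs in $\beta_e(t)$. Then $t=t'c$, where $t'\in\KB(Y)$, $c\in\KB(E\setminus\{e\})$ and $\beta_e(t')=\beta_e(t)$.
\end{lemma}

\begin{proof}
Close the paths of $X$ to cycles. The cycles not containing $e$ commute with the one that does, and they fix $\alpha_e$. So we may assume that $X$ is one cycle, and that $Y\neq X$.

Join the midpoint of each $g_f$ to the outer boundary by a straight arc $\kappa_f$, and join each puncture to the outer boundary by a straight ray. This system is dual to $\Gamma_X$ and disjoint from $\alpha_e$. When $t(\alpha_e)$ forms no bigons with the system, its crossings spell the reduced word $\beta_e(t)$. So $t(\alpha_e)$ misses $\kappa_f$ for $f\notin Y$. Cutting along these arcs leaves $\alpha_e$ and $t(\alpha_e)$ in one punctured disc, whose mapping class group is generated by half twists $\delta_f$ with $f\in Y$.

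The two arcs have the same endpoints. They have the same number of punctures on each side, because $\beta_e(t)$ has total exponent zero in the $x_k$. Hence $t'(\alpha_e)=t(\alpha_e)$ for some $t'\in\KB(Y)$. The mapping class $t'^{-1}t$ fixes $\alpha_e$, so it comes from the disc obtained by cutting the annulus along $\alpha_e$. It is therefore the image of an element of $\KB(X\setminus\{e\})$, and equals that element by injectivity.
\end{proof}

\section{The action of virtual braids on a free group of rank $3n$}\label{action}

\subsection{Defining the action and checking the relations}

Let $F$ be the free group on the letters $x_i,a_i,b_i$ for $1\leq i\leq n$. For $e=(i,j)$ we now regard $g_e$ and $\gamma_e$ as the elements
\[ g_e=a_ib_ja_i^{-1},\qquad \gamma_e=g_ex_jg_e^{-1}x_i^{-1} \]
of $F$. Let $\Theta(\delta_e)$ fix all letters except the following four:
\begin{align*}
x_i&\mapsto x_i\,g_ex_jg_e^{-1}\,x_i^{-1}, & a_i&\mapsto \gamma_e^{-1}a_i\gamma_e,\\
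x_j&\mapsto g_e^{-1}x_ig_e, & b_j&\mapsto (\gamma_e^{-1}a_i\gamma_e)^{-1}\,g_e\,(\gamma_e^{-1}a_i\gamma_e).
\end{align*}
The last formula says that $g_e$ is fixed. Let $S_n$ act by permuting the subscripts.

For compatible $X$, let $\mathfrak B_X$ be the basis of $F$ obtained by replacing $b_j$ with $g_{ij}$ for each $(i,j)\in X$. The edges $x_i$ and $g_f$ of $\Gamma_X$ are its \textbf{inner} letters. The $a_i$ and the remaining $b_j$ are its \textbf{outer} letters.

\begin{proposition}
These formulas define a homomorphism $\Theta:\VB_n\to\WB_{3n}$.
\end{proposition}

\begin{proof}
Let $X$ be compatible and $e=(i,j)\in X$. In the basis $\mathfrak B_X$, the map $\Theta(\delta_e)$ acts on the inner letters by \eqref{half}, conjugates $a_i$ by $\gamma_e$, and fixes the other outer letters. So it is an automorphism, and it is visibly conjugating. By \eqref{cocycle}, a word $t$ in the generators of $\KB(X)$ sends
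\begin{equation}\label{outer}
a_i\mapsto\beta_e(t)^{-1}a_i\beta_e(t)\qquad\text{for } e=(i,j)\in X.
\end{equation}
Thus its action depends only on its mapping class. Every defining relation of $\KB_n$ involves a compatible pair of edges, so it holds. The formulas are equivariant under $S_n$.
\end{proof}

\begin{remark}
Setting $a_i=1$ and $b_i=q^{-1}$ turns $\Theta$ into $\psi$, written in the basis consisting of $q$ and the elements $q^{-i}x_iq^i$.
\end{remark}

\subsection{Some subwords that survive the action}

Two nontrivial loops of $\Gamma_X$ based at different vertices do not cancel when multiplied. So a product of loops at vertices other than $v_i$ reduces to a concatenation of such loops, and it does not cancel against a loop at $v_i$.

\begin{definition}
Fix an edge $e=(i,j)$ and a compatible set $X$ containing it. An element $Z\in F$ has a \textbf{plateau} $(P,P')$ over $X$ if its reduced word in the basis $\mathfrak B_X$ contains a subword
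\[ a_i\,P\,P'\,\zeta, \]
where $P$ is a loop of $\Gamma_X$ at $v_i$, the word $P'$ is a product of loops at other vertices, and $\zeta$ is either $a_h^{-1}$ with $h\neq i$ or some $b_k^{\pm1}$. Both $P$ and $P'$ may be trivial.
\end{definition}

\begin{lemma}\label{plateau}
Suppose that $Z$ has a plateau $(P,P')$ over $X$.
\begin{enumerate}
\item If $s=\delta_f^{\pm1}$ with $f\in X$, then $\Theta(s)Z$ has a plateau $(\beta_e(s)s(P),P'')$ over $X$, for some $P''$.
\item The element $Z$ still has the plateau $(P,P')$ if we add an edge to $X$, keeping it compatible, or remove an edge $f\neq e$ such that $g_f$ does not occur in $PP'$.
\item If $g_{kl}$ occurs in $PP'$, then the reduced word of $Z$ in the original basis contains $a_kb_l^{\pm1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) No outer letter cancels when $\Theta(s)$ is applied, since an inner word lying between mutually inverse outer letters is replaced by a conjugate of its image. By \eqref{outer}, the word between $a_i$ and $\zeta$ becomes $\beta_e(s)s(P)s(P')$, possibly followed by a loop at $v_h$ if $\zeta=a_h^{-1}$.

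(2) The edge is $f=(h,k)$ with $h\neq i$. Adding it substitutes $a_h^{-1}g_fa_h$ for $b_k$, and removing it substitutes $a_hb_ka_h^{-1}$ for $g_f$. Only letters $a_h^{\pm1}$ adjacent to the substituted letter can cancel, so $a_iPP'$ survives. When $f$ is added, $\zeta$ survives unless it is $b_k^{\pm1}$, in which case $a_h^{-1}$ takes its place. When $f$ is removed, $\zeta$ survives unless it is $a_h^{-1}$ and cancels, in which case $b_k^{\pm1}$ takes its place.

(3) The first occurrence of $g_{kl}^{\pm1}$ in $PP'$ is preceded by $a_i$, by some $x_h^{\pm1}$, or by some $g_f^{\pm1}$ whose tail is not $k$. So the initial letter of its expansion $a_kb_l^{\pm1}a_k^{-1}$ does not cancel. Neither does $b_l^{\pm1}$.
\end{proof}

\section{Injectivity}\label{inj}

The idea is to follow one plateau along a geodesic word. The plateau cannot vanish, and if a later generator conflicts with it, that generator starts a new one.

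\begin{proposition}\label{persist}
Let $w=s_N\cdots s_1$ be a geodesic word in the generators of $\KB_n$ and their inverses, with $N\geq1$ and $s_1=\delta_e^{\pm1}$. Suppose that the reduced word $Z\in F$ contains $a_kb_l^{\pm1}$, where $(k,l)$ conflicts with $e$. Then $\Theta(w)Z$ does not lie in the subgroup generated by the letters $a_h$ and $b_h$.
\end{proposition}

\begin{proof}
We use induction on $N$. Write $e=(i,j)$ and rewrite $Z$ in the basis $\mathfrak B_{\{e\}}$. If $k=i$, the subword $a_ib_l^{\pm1}$ survives. If $l=j$, we obtain the subword $a_ka_i^{-1}$. So, after replacing $Z$ by $Z^{-1}$ in the second case, $Z$ has the plateau $(1,1)$ over $\{e\}$.

Put $w_r=s_r\cdots s_1$ and consider the following statement.
\begin{itemize}
\item[$(*_r)$] There are a compatible set $X\ni e$ and an element $t\in\KB(X)$ such that $w_r\in t\,\KB(E\setminus\{e\})$ and $\Theta(w_r)Z$ has a plateau $(\beta_e(t),P')$ over $X$.
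\end{itemize}
Lemma \ref{plateau}(1) gives $(*_1)$. Assume $(*_r)$. The word $w_r$ is geodesic and uses $e$, so $t\notin\KB(E\setminus\{e\})$ by convexity. By Lemma \ref{support}, the letter $g_e$ occurs in $\beta_e(t)$. In particular $\beta_e(t)\neq1$, so it contains some $x_h$. If $r=N$, this finishes the proof.

Suppose that $r<N$ and $s_{r+1}=\delta_f^{\pm1}$. Remove from $X$ all edges $f'$ such that $g_{f'}$ does not occur in $\beta_e(t)P'$, and replace $t$ by the element $t'$ of Lemma \ref{support}. By Lemma \ref{plateau}(2), the statement $(*_r)$ still holds.

If $f$ conflicts with a remaining edge $(k',l')$, then $\Theta(w_r)Z$ contains $a_{k'}b_{l'}^{\pm1}$ by Lemma \ref{plateau}(3). We conclude by applying the induction hypothesis to the shorter geodesic $s_N\cdots s_{r+1}$. Otherwise $X\cup\{f\}$ is compatible. Then parts (2) and (1) of Lemma \ref{plateau}, together with \eqref{cocycle}, give $(*_{r+1})$ with the element $s_{r+1}t$.
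\end{proof}

\begin{theorem}\label{inject}
For every $n\geq2$, the homomorphism $\Theta:\VB_n\to\WB_{3n}$ is injective.
\end{theorem}

\begin{proof}
The group $\KB_n$ fixes the conjugacy classes of the $a_i$, and $S_n$ permutes them faithfully. So the kernel lies in $\KB_n$. A nontrivial element of $\KB_n$ is represented by a geodesic word whose rightmost letter is some $\delta_{ij}^{\pm1}$. By Proposition \ref{persist}, it does not fix $a_ib_i$.
\end{proof}

\section{Representations of smaller rank and their kernels}\label{kernels}

We first reduce an arbitrary homomorphism $\VB_n\to\WB_m$ with $m<3n$ to a local solution of the braid relation with at most two letters per strand. We then show that all such solutions have a triangular form, and that this form forces a kernel.

\subsection{Reducing to local solutions}

Let $Q$ and $G$ be finitely generated free groups with fixed bases, and let $K=Q*G$. In $Q*G_1*G_2*\cdots$, where the $G_i$ are copies of $G$, put $K_i=Q*G_i$. For an element $w$ or a subgroup $U$ of $K$, we write $w_i$ or $U_i$ for its copy in $K_i$.

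\begin{definition}
A \textbf{solution of rank $d$}, where $d$ is the rank of $G$, is a conjugating automorphism $R$ of $Q*G_1*G_2$ that fixes $Q$ pointwise and satisfies $R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23}$. Here $R_{ij}$ acts as $R$ on $Q*G_i*G_j$ and fixes the other letters. A solution defines an action $\delta_{ij}\mapsto R_{ij}$ of every $\KB_N$.
\end{definition}

A \textbf{conjugating basis} of $K$ consists of the letters of $Q$ and a conjugate of each letter of $G$. We may pass to such a basis at will.

\begin{lemma}\label{finite}
Every finite subgroup $H$ of $\WB_m$ permutes a basis made of conjugates of the letters.
\end{lemma}

\begin{proof}
Assume $m\geq2$. Hensel and Kielak \cite{HK} proved that a finite group of outer automorphisms preserving a free product decomposition fixes a point in the outer space of that decomposition. For the decomposition of $F_m$ into cyclic factors, this gives an action of $F_m\rtimes H$ on a tree $T$ in which $F_m$ has trivial edge stabilizers, and the nontrivial vertex stabilizers of $F_m$ are the conjugates of these factors. The quotient $T/F_m$ is a finite tree. After subdividing, $H$ fixes a vertex of $T$.

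Starting at this vertex, we lift $T/F_m$ to an $H$-invariant subtree, one orbit of edges at a time. At a vertex already lifted, the lifts of a new edge are permuted simply transitively by the stabilizer of that vertex in $F_m$. This stabilizer is trivial or is generated by a conjugate $z$ of a letter. In the second case, the subgroup of $H$ preserving the new edge of $T/F_m$ fixes $z$, because it cannot invert it. So it acts on the lifts by translations, and being finite it acts trivially. We can therefore choose any lift and move it around by $H$. The elements $z$ at the vertices of the lifted tree form the required basis.
\end{proof}

\begin{proposition}\label{local}
Suppose that $n\geq9$, that $m<3n$, and that $\rho:\VB_n\to\WB_m$ is injective. Then some solution of rank one or two acts faithfully on the commutator subgroup of $\KB_n$, in the sense that no nontrivial element of that subgroup acts trivially.
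\end{proposition}

\begin{proof}
By Lemma \ref{finite}, we may assume that the alternating group $\Alt_n$ permutes the letters. For $n\geq9$, its only proper subgroups of index less than $3n$ are the point stabilizers \cite[Theorem 5.2A]{DM}. Hence $F_m=Q*G_1*\cdots*G_n$, where $\Alt_n$ fixes $Q$ and permutes the $G_i$, and $G$ has rank one or two.

For a set $S$ of at most $n-3$ indices, $F_S=\gen{Q,G_k:k\in S}$ is the fixed subgroup of the alternating group on the other indices. So $\theta_{ij}=\rho(\delta_{ij})$ preserves $F_S$ whenever $i,j\in S$.

Let $k\geq5$. The product $\theta_{12}\theta_{34}$ preserves $F_{\{1,2,3,4,k\}}$ and commutes with the permutation $(13)(24)$. It therefore preserves the subgroup of $F_{\{1,2,3,4,k\}}$ fixed by this permutation, which is $K_k$. Thus
\[ \theta_{34}(K_k)=\theta_{12}^{-1}(K_k)\subset F_{\{3,4,k\}}\cap F_{\{1,2,k\}}=K_k, \]
and the same holds for $\theta_{34}^{-1}$. By symmetry, each $\theta_{ij}$ preserves every $K_k$ with $k\neq i,j$, and hence also $Q$. It acts on all these $K_k$ by one automorphism of $K$, independent of $i$, $j$ and $k$.

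Let $\eta$ act by this automorphism on all of $K_1,\ldots,K_n$. It commutes with $\theta_{12}$, since it agrees with $\theta_{34}$ on $F_{\{1,2\}}$ and with $\theta_{12}$ on the other $K_k$. Likewise it commutes with every $\theta_{ij}$. So the automorphisms $R_{ij}=\theta_{ij}\eta^{-1}$ come from a solution, whose action agrees with $\rho$ on the commutator subgroup of $\KB_n$.
\end{proof}

\subsection{Triangular solutions}

\begin{definition}
A pair $(U,V)$ of subgroups of $K$ containing $Q$ is \textbf{invariant} if $R_{12}R_{21}$ preserves $\gen{V_1,U_2}$. A solution is \textbf{triangular} if there is a chain of invariant pairs from $(Q,Q)$ to $(K,K)$ in which each step enlarges just one of the two subgroups, and each subgroup is enlarged at most twice.
\end{definition}

\begin{proposition}\label{kernel}
For a triangular solution of positive rank, some nontrivial commutator in $\KB_8$ acts trivially.
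\end{proposition}

\begin{proof}
Let $I=\{1,2,3,4\}$ and $J=\{5,6,7,8\}$. Let $\Lambda$ be the right-angled Artin group on generators $\mu_{ij}$, for $i\in I$ and $j\in J$, in which $\mu_{ij}$ and $\mu_{i'j'}$ commute when $i\neq i'$ and $j\neq j'$.

We claim that $\mu_{ij}\mapsto\delta_{ij}\delta_{ji}$ embeds $\Lambda$ in $\KB_8$. Take a nonempty reduced word of $\Lambda$, and map it to the Coxeter group of $\KB_8$. In the resulting word, any two consecutive occurrences of a generator are separated by a generator having no relation with it. Indeed, if a factor $\mu_{ij'}^{\pm1}$ or $\mu_{i'j}^{\pm1}$ lies between two consecutive factors $\mu_{ij}^{\pm1}$, it supplies such generators for both $\delta_{ij}$ and $\delta_{ji}$. If there is no such factor, the two have the same sign, and $\delta_{ij}$ and $\delta_{ji}$ alternate. This property is preserved by commutations, and it rules out both cancellations and braid moves. By Tits' solution of the word problem \cite{T}, the word is reduced in the Coxeter group. This proves the claim.

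For each pair $(U,V)$ in the chain, we construct an element $g\neq1$ of $\Lambda$ that fixes pointwise the subgroup $H=\gen{V_i,U_j:i\in I,\,j\in J}$. If $V$ and $U$ have been enlarged $r$ and $r'$ times, $g$ will involve at most $2^r$ indices of $I$ and $2^{r'}$ indices of $J$. We start with $g=\mu_{15}$.

Suppose that the next step enlarges $U$ to $U^+$, the other case being symmetric. Let $g'$ be a copy of $g$ with the same indices in $I$ and with new indices in $J$. Both $g$ and $g'$ fix $H$ pointwise. For each $j\in J$, both preserve $\gen{H,U_j^+}$, and at least one of them does not involve $j$ and so fixes this subgroup pointwise. Hence $[g,g']$ fixes every $\gen{H,U^+_j}$ pointwise.

It remains to see that $[g,g']\neq1$. Choose a generator $\mu_{ij}$ occurring in a reduced word for $g$, and let $\mu_{ij'}$ be its copy in $g'$. These do not commute. So $\Lambda$ is the amalgam of the subgroup omitting $\mu_{ij'}$ and the subgroup omitting $\mu_{ij}$, over the subgroup omitting both. The elements $g$ and $g'$ lie in different factors and outside the amalgamated subgroup, so they do not commute.
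\end{proof}

\subsection{Two lemmas on free groups}

In both lemmas, $B*_CD$ denotes a free group in which $B$, $D$ and $C=B\cap D$ are generated by sets of letters. The \textbf{syllables} of an element are the factors of its normal form in this amalgam.

\begin{lemma}\label{cactus}
Let $H$ be a subgroup of a free group, generated by conjugates of distinct letters. Then $H$ has a basis consisting of one conjugate of each of these letters, with the following properties.
\begin{enumerate}
\item If $B_0$ is generated by a set of letters, then $H\cap B_0$ is generated by the basis elements lying in $B_0$.
\item Suppose that the free group is $B*_CD$, that $C\leq H$, that the letters in question lie in $D$, and that $H$ is generated by elements of $BDB$. Then every basis element has the form $AzA^{-1}$, where $A\in B$ and $z$ is conjugate in $D$ to a letter.
\end{enumerate}
\end{lemma}

\begin{proof}
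Represent the generators by a tree with one loop attached for each of the letters, and fold \cite{S}. Two loops never fold together, and every other fold keeps the graph a tree with loops attached. Take the basis of $H$ given by this maximal tree. For (1), the subgroup $H\cap B_0$ is carried by the component of the base vertex in the subgraph of $B_0$-edges. For (2), every loop is reached from the base vertex by a path in $B$ followed by a path in $D$. The same is then true of the reduced path to it in the tree.
\end{proof}

\begin{lemma}\label{twice}
Let $h:D\to B*_CD$ be a homomorphism that is the identity on $C$, and that becomes an automorphism of $D$ when the letters of $B$ outside $C$ are killed. Let $A\mapsto A'$ identify $B$ with a second copy $B'$. Let $h':D\to B'*_CD$ be the corresponding copy of $h$, extended by the identity on $B$. Suppose that
\[ h'h(D)\subset\gen{\Phi,D},\qquad\text{where } C\leq\Phi\leq B*_CB' \text{ and } \Phi\cap B'=C. \]
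\begin{enumerate}
\item If $Y$ is a $D$-syllable of an element of $h(D)$, then $h(Y)\in BDB$. Consequently $h(D)$ is generated by elements of $BDB$.
\item If $h(w)=AYA^{-1}$ and $h(Y)=A_1ZA_2$, with $A,A_1,A_2\in B$ and $Y,Z\in D\setminus C$, then $AA_1'$ and $A_2'A^{-1}$ lie in $\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h(w)=A_0Y_1A_1\cdots Y_kA_k$ in normal form and apply $h'$. Each $h'(Y_i)$ has a $D$-syllable. Between the last $D$-syllable of $h'(Y_i)$ and the first of $h'(Y_{i+1})$ lies an element of $B'A_iB'$, which is not in $C$. So there is no cancellation in the amalgam of $B*_CB'$ with $D$. By hypothesis, all syllables of $h'h(w)$ in $B*_CB'$ lie in $\Phi$. This gives (2). A syllable between two $D$-syllables of one $h'(Y_i)$ would lie in $\Phi\cap B'=C$, so there is none. This gives the first claim of (1). The second follows because these syllables $Y$, together with $C$, generate $D$, as one sees by killing the letters of $B$ outside $C$.
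\end{proof}

\subsection{Letters that stay and letters that move}

Let $R$ be a solution. For $w\in K$ put $u(w)=R(w_1)$ and $v(w)=R(w_2)$. Since $R_{23}$ fixes $w_1$, the braid relation gives
\begin{equation}\label{fixed}
R_{12}\bigl(R_{23}u(w)\bigr)=R_{23}u(w).
\end{equation}
Reversing the order of the positions gives a similar identity for $v$.

Say that a letter $z$ of $G$ \textbf{stays} if $R$ fixes the conjugacy classes of $z_1$ and $z_2$. Say that it \textbf{moves} if $u(z)$ is conjugate into $G_2$ and $v(z)$ is conjugate into $G_1$.

Every letter does one or the other. To see this, consider the permutation of classes induced by $R$. If it sends $z_1$ to $z'_1$, then \eqref{fixed} shows that $z'_1$ is fixed, so $z'=z$. The same holds in the second position. If it sends $z_1$ to $z'_2$, then $z'_1$ is not fixed, for otherwise \eqref{fixed} would show that $z_2'$ is fixed. So every letter that is not fixed in the second position is not fixed in the first. The two sets have the same size, and therefore coincide.

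\begin{lemma}\label{stay}
If all letters stay, then $R$ is the identity.
\end{lemma}

\begin{proof}
The image of $\pB_3$ acts trivially on the abelianization of a free group, so it is residually nilpotent \cite{An}. A nilpotent quotient of $\pB_3$ has cyclic abelianization, so it is cyclic, and $\sigma_1$ and $\sigma_2$ have the same image in it. Hence $R_{12}=R_{23}$. This automorphism fixes both $K_1$ and $K_3$ pointwise, so $R$ is the identity.
\end{proof}

\begin{proposition}\label{move}
A solution of rank one or two in which all letters move is triangular. In rank one, with letter $x$, we have
\[ u(x)=Ax_2A^{-1},\qquad v(x)=A^*x_1(A^*)^{-1}, \]
where $A\in K_1$, $A^*\in K_2$, and at least one of $A$ and $A^*$ lies in $Q$.
\end{proposition}

\begin{proof}
Killing $G_1$ sends $v(K)$ to $Q$ and turns $u$ into an automorphism of $K\cong K_2$. Likewise, killing $G_2$ sends $u(K)$ to $Q$ and turns $v$ into an automorphism $\bar v$ of $K\cong K_1$. In particular, the fixed subgroup $\Phi$ of $R$ meets $K_2$ in $Q$. By \eqref{fixed}, Lemma \ref{twice} applies to $h=u$, with $B=K_1$, $C=Q$ and $D=K_2$. So Lemma \ref{cactus}(2) applies to $u(K)$, in any conjugating bases of $K_1$ and $K_2$. The symmetric statements hold for $v$.

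Call a pair $(U,V)$ \emph{stable} if each of $U$ and $V$ is generated by $Q$ and part of a conjugating basis, and $u(U)$ and $v(V)$ lie in $\gen{V_1,U_2}$. Then $R$ maps $\gen{U_1,V_2}$ onto $\gen{V_1,U_2}$, since both are free factors of the same rank. So stable pairs are invariant, and $\bar v(V)=V$. The pair $(Q,Q)$ is stable. Given a stable pair, put
\[ U^+=\{w:u(w)\in\gen{V_1,K_2}\},\qquad V^+=\{w:v(w)\in\gen{K_1,U_2}\}. \]
Choose conjugating bases of $K_1$ and $K_2$ in which $V_1$ and $U_2$ are generated by letters.

\emph{The pairs $(U^+,V)$ and $(U,V^+)$ are stable.} By Lemma \ref{cactus}, $U^+$ is generated by $Q$ and by those elements $w$ of a conjugating basis for which $u(w)=A_1z_2A_1^{-1}$ with $A\in V$. (Subscripts now denote positions.) By Lemma \ref{twice}, we have $u(z)=M_1z'_2N_1$ for some $M,z',N\in K$, and $R$ fixes $A_1M_2$ and $N_2A_1^{-1}$. Killing $G_2$ in the equation $A_1M_2=u(A)v(M)$ gives $\bar v(M)\in QA\subset V$, so $M\in V$. Likewise $N\in V$. Thus $z\in U^+$ and $u(w)\in\gen{V_1,U^+_2}$. The other pair is symmetric.

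\emph{If $U^+=U$ and $V^+=V$, then $U=V=K$.} Let $C=\gen{V_1,U_2}$. Let $E_1$ be the normal closure in $\gen{K_1,U_2}$ of the letters not in $C$, and define $E_2\leq\gen{V_1,K_2}$ in the same way. Then
\[ Q*G_1*G_2=(E_1*E_2)\rtimes C. \]
The basis of $u(K)$ from Lemma \ref{cactus} consists of a basis of $u(U)\leq C$ and of elements $A_1z_2A_1^{-1}$ with $A\notin V$. The subgroup $u(U)$ accounts for all letters of $U_2$, so each such $z_2$ lies in $E_2$. These elements therefore lie in subgroups $\varepsilon E_2\varepsilon^{-1}$ with $1\neq\varepsilon\in E_1$. Similarly, $v(K)$ is generated by elements of $C$ and of subgroups $\varepsilon E_1\varepsilon^{-1}$ with $1\neq\varepsilon\in E_2$.

This family of subgroups is invariant under conjugation by $C$, and $R$ is surjective. So the family generates $E_1*E_2$. But every nontrivial element of the group it generates has at least three syllables in $E_1*E_2$. Hence $E_1=E_2=1$.

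Starting from $(Q,Q)$, we can thus enlarge $U$ or $V$ until we reach $(K,K)$. Each enlargement raises the rank, so $R$ is triangular. In rank one, the formulas come from Lemma \ref{cactus}(2), and the first enlargement says that $A$ or $A^*$ lies in $Q$.
\end{proof}

\subsection{One letter of each kind}

\begin{proposition}\label{mixed}
A solution of rank two with one moving letter $x$ and one staying letter $s$ is triangular.
\end{proposition}

\begin{proof}
We think of each position as carrying labels $(x,s)$ in a large free group containing $Q$. A crossing changes the labels of two adjacent positions by the words defining $R$. Call a position \emph{empty} if $x=1$ and \emph{blank} if $s=1$. Since $R$ is conjugating, a blank position remains blank, and emptiness travels with the strand.

By Lemma \ref{stay}, a crossing of two empty positions does nothing. On blank positions, $R$ acts as a solution $\bar R$ of rank one, described by Proposition \ref{move}. In particular, there is $\omega\in Q$ such that a label $x$ moving one step to the right between blank positions, past an empty strand, becomes $x^\omega=\omega x\omega^{-1}$.

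Crossing $(x,s)$ with $(1,1)$ produces two nontrivial labels, which form a conjugating basis of $K$. Taking these as the new basis, we may assume that this crossing is
\begin{equation}\label{exit}
((x,s),(1,1))\mapsto((1,s),(x^\omega,1)).
\end{equation}

Take $r$ empty positions with labels $s_1,\ldots,s_r$, with blank positions on both sides. Move a strand labelled $x$ across them, from the blank position on the left to the one on the right. The new labels define a conjugating automorphism $p=p_r$ of $L*\gen x$, where $L=Q*\gen{s_1,\ldots,s_r}$. Killing $x$ turns $p$ into the identity of $L$. Put
\[ C=\{w\in L:p(w)\in L\}=\{w\in L:p(w)=w\}=L\cap p(L). \]
By Lemma \ref{cactus}(1), $C$ is generated by $Q$ and part of a conjugating basis of $L$.

\smallskip
\emph{Step 1: two strands.} Start with strands labelled $y$ and $x$ in two blank positions on the left. Move $x$, and then $y$, to two blank positions on the right. By the braid relations, crossing the two strands by $\bar R$ before this motion has the same effect as crossing them after it. This has two consequences.

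First, by Proposition \ref{move}, one of the two strands is only conjugated by an element of $Q$ when they cross. In one of the two orders it passes the $r$ positions first, and its final label does not involve the other strand. In the other order it passes second. So $p(x)$ does not come to involve $y$ when the $s_j$ are replaced by their images under the passage of an independent label $y$. All maximal subwords of $p(x)$ in $L$ therefore lie in $C$, and $p$ preserves $C*\gen x$.

Second, the final labels of the $r$ positions are fixed by $\bar R$. Let $\Phi$ be the fixed subgroup of $\bar R$ in $C*\gen{y,x}$. Killing $y$ shows that $\Phi$ meets $C*\gen x$ in $C$. So Lemma \ref{twice} applies with $D=L$, where $h$ is the passage of $y^\omega$ and $h'$ is the passage of $x$. By Lemma \ref{cactus}(2), $L$ has a basis over $C$ consisting of conjugates $w$ of letters such that
\[ p(w)=A(x)\,w\,A(x)^{-1},\qquad A(x)\in(C*\gen x)\setminus C. \]
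Here we have used that $p$ is the identity modulo $x$. By Lemma \ref{twice}(2), $\bar R$ fixes $A(y^\omega)A(x)$.

\smallskip
\emph{Step 2: either $C=L$ for all $r$, or $C=Q$ for all $r$.} We claim that each $A(x)$ above has nonzero exponent sum in $x$. Suppose that $\bar R(x)$ is a conjugate of $y$ by an element of $Q$, the other case being symmetric. Write $\bar R(y)=MxM^{-1}$ with $M\in Q*\gen y$. The element
\[ \bar R(A(y^\omega))=A(y^\omega)\,A(x)\,\bar R(A(x))^{-1} \]
has three syllables in $(C*\gen y)*_C(C*\gen x)$, and just one of them involves $x$. So $M\notin Q$, and then $M^{-1}cM\notin C$ for $1\neq c\in C$. Each maximal power of $y$ in $A(y^\omega)$ thus gives its own syllable involving $x$. There is therefore exactly one such power, which proves the claim.

Write $p(s_j)=Ws_jW^{-1}$, and let $\nu$ be the exponent sum of $x$ in $W$. Killing the other $s$-labels shows that $\nu$ does not depend on $j$ or $r$. It is also unchanged if $s_j$ is replaced by a conjugate in $L$. It is zero if such a conjugate lies in $C$, and by the claim it is nonzero otherwise. So $C=L$ if $\nu=0$, and $C=Q$ if $\nu\neq0$.

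\smallskip
\emph{Step 3: if $\nu\neq0$, then $p_2$ preserves $\gen{Q,x}$, $\gen{Q,x,s_1}$ and $\gen{Q,x,s_2}$.} The first subgroup is preserved by Step 1. Note that $p_3(s_1)=p_2(s_1)$. The subgroup
\[ L'=\{w\in\gen{Q,s_1,s_2}:p_3(w)\in\gen{Q,x,s_1,s_2}\} \]
is an intersection of free factors, so it is a free factor of $\gen{Q,s_1,s_2}$. It contains $\gen{Q,s_1}$.

Let $Y$ be an $L$-syllable of $p_3(s_1)$. By Lemma \ref{twice}(1), $p_3(Y)$ has a single $L$-syllable, and killing $x$ shows that this syllable lies in $QYQ$. So $Y\in L'$. If $Y\notin\gen{Q,s_1}$, then $L'$ is all of $\gen{Q,s_1,s_2}$, so $p_3(s_2)$ does not involve $s_3$. Setting $s_1=1$ then shows that $p_2(s_1)$ does not involve $s_2$, contrary to the choice of $Y$. Hence $p_2(s_1)\in\gen{Q,x,s_1}$.

Now reverse the order of the positions and replace $R$ by $R^{-1}$. This gives a solution of the same kind, with $p_2$ replaced by its inverse. The argument above, which did not use \eqref{exit}, gives $p_2^{-1}(s_2)\in\gen{Q,x,s_2}$. An automorphism that maps a free factor into itself preserves it, so Step 3 follows.

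\smallskip
\emph{Step 4: conclusion.} Let $T$ be the automorphism of $\gen{Q,x,s_1,s_2}$ given by crossing $(x,s_1)$ with $(1,s_2)$. The passage $p_2$ consists of entering the first position, applying $T$, and leaving the second. The passage $p_1$ consists of entering and leaving. By \eqref{exit}, leaving only conjugates $x$ by $\omega$. So $T$ is a product of $p_2$, $p_1^{-1}$ and conjugations of $x$ by $\omega^{\pm1}$. It fixes $s_1$ and $s_2$ if $\nu=0$, and it preserves the three subgroups of Step 3 if $\nu\neq0$.

Finally, take labels $(x_1,s_1)$ and $(x_2,s_2)$, and move both strands into two blank, empty positions on the right. By \eqref{exit}, this motion acts as $T$ on $x_1,s_1,s_2$ and fixes $x_2$, up to conjugating $x_1$ and $x_2$ by elements of $Q$. By the braid relations, it conjugates $R$ to $\bar R$, where $\bar R$ acts on $x_1,x_2$ and fixes $s_1,s_2$.

If $\nu=0$, it follows that $R$ fixes $s_1$ and $s_2$, and maps one of $\gen{Q,s_1,s_2,x_1}$ and $\gen{Q,s_1,s_2,x_2}$ onto the other. With $S=\gen{Q,s}$, we obtain the chain of invariant pairs
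\[ (Q,Q),\quad (S,Q),\quad (S,S),\quad (K,S)\text{ or }(S,K),\quad (K,K). \]
If $\nu\neq0$, then $R$ preserves $\gen{Q,x_1,x_2}$, where it acts as $\bar R$, and it preserves each $\gen{Q,x_1,x_2,s_i}$. With $S=\gen{Q,x}$, we obtain the chain
\[ (Q,Q),\quad (S,Q)\text{ or }(Q,S),\quad (S,S),\quad (K,S),\quad (K,K). \qedhere \]
\end{proof}

\begin{theorem}\label{optimal}
Let $n\geq9$. Then $\VB_n$ embeds in $\WB_m$ if and only if $m\geq3n$.
\end{theorem}

\begin{proof}
For $m\geq3n$, use Theorem \ref{inject} and the inclusion $\WB_{3n}\leq\WB_m$. An embedding with $m<3n$ would give, by Proposition \ref{local}, a solution of rank one or two for which no nontrivial commutator of $\KB_n$ acts trivially. This solution is triangular, by Lemma \ref{stay} or by Proposition \ref{move} or \ref{mixed}. That contradicts Proposition \ref{kernel}.
\end{proof}

Some restriction on $n$ is necessary, since $\VB_2\cong\WB_2$. We have not determined the least rank for $3\leq n\leq8$. The lower bound also uses in an essential way that the automorphisms are conjugating, as they are in Artin's theorem. It remains possible that $\VB_n$ embeds in $\Aut(F_m)$ for some $m<3n$ by automorphisms of another kind.

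\end{document}
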